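\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conventions}[theorem]{Notation and conventions}
\numberwithin{equation}{theorem}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Aff}{\mathbf A}
\newcommand{\SO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}

\title[Deformations of maps of prime degree to hypersurface embeddings]
{Deformations of hyperelliptic and other maps of prime degree to
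hypersurface embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,L)$ be a smooth polarized variety of dimension $n\geq 3$ which
is a limit of hypersurfaces of degree $d$. Mori asked whether $X$ is a
hypersurface when $d$ is prime. The difficulty is that $|L|$ may have
base points. We prove that $X$ is always an ample divisor on a normal
degeneration of $\PP^{n+1}$ with isolated singularities, other than the
cone over $X$. Unless $X$ is a hypersurface, the affine cone over this
degeneration has an additive group action whose orbits are contracted by
$|L|$. We use this action to classify the limits for which $|L|$ induces
a rational map of degree $2$: they are exactly Mori's double covers of
hypersurfaces of degree $d/2$. Nothing is assumed about the base locus
or the image. We prove the same for maps of degree $3$ if $n\leq 4$, and
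for maps of any prime degree if the canonical class of the image is
positive enough. Mori's question in full remains open.
\end{abstract}

\maketitle

\section*{Introduction}

In a smooth family, an embedding as a hypersurface can specialize to a
map of higher degree. Bangere, Gallego and Gonz\'alez
\cite[\S 2]{BGG} meet this phenomenon when they deform hyperelliptic
Fano-K3 varieties of dimension at least $3$ with smooth image. The double
cover of a hyperquadric deforms to a quartic hypersurface, and all the
others remain hyperelliptic. Their method starts from a finite morphism
onto a given smooth variety. Here we start from the hypersurfaces and
ask which maps can appear in the limit. The limit is then only a
rational map, and its image is not known in advance.

\begin{definition}\label{defi.limit}
A complex polarized variety $(X,L)$ of dimension $n$ is a \emph{smooth
limit of hypersurfaces of degree $d$} if it is the special fiber of a
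smooth projective polarized family over a smooth pointed curve whose
generic fiber is a hypersurface of degree $d$ in $\PP^{n+1}$, polarized
by $\SO(1)$. We denote by $\varphi$ the rational map induced by $|L|$.
We say that $(X,L)$ \emph{is a hypersurface} if $\varphi$ embeds $X$ in
$\PP^{n+1}$.
\end{definition}

\begin{example}[Mori \cite{Mori}]\label{example.Mori}
Let $a,q\geq 2$. In $\PP(1^{n+2},a)$, with coordinates
$x_0,\dots,x_{n+1},s$, let $X$ be a smooth complete intersection
\begin{equation*}
 f(x)=0,\qquad s^q+b_1(x)s^{q-1}+\dots+b_q(x)=0,
\end{equation*}
where $\deg f=a$ and $\deg b_j=ja$, and let $L=\SO_X(1)$. Replacing the
first equation by $f(x)=ts$ shows that $(X,L)$ is a smooth limit of
hypersurfaces of degree $qa$. The map $\varphi$ is a finite morphism of
degree $q$ onto the smooth hypersurface $f=0$. We call $(X,L)$ a
\emph{Mori cover} of degree $q$. The double hyperquadric of \cite{BGG}
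is the case $a=q=2$.
\end{example}

\begin{question}[{Mori \cite[p.~642]{Mori}}]\label{question.Mori}
Is every smooth limit of hypersurfaces of prime degree and dimension
$n\geq3$ a hypersurface?
\end{question}

\begin{remark}\label{remark.known}
The following is known.
\begin{enumerate}
\item The answer is affirmative for $d=2$ (see \cite{KO}) and $d=3$ (see
\cite{Fujita}). Ottem and Schreieder \cite{OS} proved it for $d=5$ and
for $(n,d)=(3,7)$.
\item In \cite[\S 2]{OS} it is also shown that $X$ is a hypersurface if
$d$ is prime and $L$ is base-point-free, or if $d\geq n+2$ and $\varphi$
is birational.
\item Catanese and Lee \cite{CL} proved that $X$ is obtained by iterating
the construction of Example~\ref{example.Mori}, provided that $K_X$ is
ample and the embeddings specialize to a \emph{morphism}.
\item Base points do occur. Horikawa \cite{Horikawa} found smooth limits
of quintic surfaces for which $|L|$ has one base point and $\varphi$ has
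degree $2$ (see also \cite{Griffin}). Reid found a limit of quintic
threefolds with a base point and only two nodes (see \cite{OS}).
\end{enumerate}
\end{remark}

\noindent
Thus the problem is to control the base locus, and the classical
counterexample in dimension $2$ has a map of degree $2$.

\smallskip\noindent
In Section~\ref{section.general} we prove a structure theorem valid for
all smooth limits of dimension $n\geq3$. DeVleming and Stapleton
\cite{DS} construct smooth limits of plane curves as divisors on
degenerations of $\PP^2$, and point to degenerations of projective space
with isolated singularities as a source of examples in higher dimension.
We show that, if arbitrary normal isolated singularities are allowed,
\emph{every} smooth limit $X$ is an ample divisor on such a degeneration
$Y$, different from the cone over $X$ (see
Proposition~\ref{prop.ambient}). If $X$ is not a hypersurface, the
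translations of $\Aff^{n+2}$ specialize to an action of the additive
group on the affine cone over $Y$. Its orbits are contracted by $|L|$,
and the general one meets $X$ at least twice (see
Theorem~\ref{thm.derivation}). In particular $\varphi$ is not birational,
whatever $d$ is.

\smallskip\noindent
In Section~\ref{section.prime} we use this action to remove the base
points. Suppose that $\varphi$ is generically finite of prime degree $q$.
Theorem~\ref{thm.main} says that $(X,L)$ is a Mori cover in each of
these cases:
\begin{enumerate}
\item[(a)] $q=2$;
\item[(b)] $q=3$ and $n\leq 4$;
\item[(c)] a positive multiple of $K_{\widetilde Z}-(q-2)H$ is effective,
where $\widetilde Z$ is a resolution of the image of $\varphi$ and $H$ is
the pullback of a hyperplane.
\end{enumerate}
Case (a) determines, for all $n\geq 3$ and all $d$, the rational maps of
degree $2$ that deform to hypersurface embeddings. So Horikawa's surfaces
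have no analogue in higher dimension, in any degree.

\smallskip\noindent
In Section~\ref{section.threefolds} we show that $\varphi$ is always
generically finite if $n=3$. Hence a three-dimensional counterexample to
Question~\ref{question.Mori} would have a generically finite map of
degree at least $4$. We do not settle Question~\ref{question.Mori} in
general. Remark~\ref{remark.open} says where our argument stops.

\section{General results on smooth limits of hypersurfaces}
\label{section.general}

\begin{conventions}\label{setup}
We work over $\CC$.
\begin{enumerate}
\item $(X,L)$ is a smooth limit of hypersurfaces of degree $d\geq2$ and
dimension $n\geq 3$. We put $R=\bigoplus_m H^0(X,L^m)$. A superscript
$(d)$ denotes a Veronese subring.
\item $O$ is the local ring of the pointed curve, $t$ is a uniformizer
and $K=\Frac O$. We allow finite base changes. The family is
$(\mathcal X,\mathcal L)$, and $F\in K[x]=K[x_0,\dots,x_{n+1}]$ is the
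equation of its generic fiber.
\end{enumerate}
The topology and the Hodge numbers of $X$ are those of a hypersurface.
Hence $\Pic X=H^2(X,\ZZ)=\ZZ L$ and $\omega_X=L^{d-n-2}$. With Kodaira
vanishing we get
\begin{equation}\label{eq.Kodaira}
H^i(X,L^m)=0\quad\text{for } 0<i<n,\quad\text{if } m\leq 0
\text{ or } m\geq d-n-2 .
\end{equation}
By cohomology and base change,
\begin{equation}\label{eq.h0}
\dim R_m=\binom{m+n+1}{n+1}\quad\text{if } -n-1\leq m<d
\text{ and } H^1(X,L^m)=0 .
\end{equation}
In any case $\dim R_1\geq n+2$. All members of $|L|$ are integral, so the
base locus has codimension at least $2$.
\end{conventions}

\noindent
Following Pinkham \cite{Pinkham}, we view the inclusion
$\mathcal X_K\subset\PP^{n+1}_K$ as a deformation of negative weight of
the cone over $\mathcal X_K$. We rescale this deformation so that it has
a nontrivial limit.

\begin{proposition}\label{prop.ambient}
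After a finite base change, $\mathcal X_K\subset \PP^{n+1}_K$ extends to
an inclusion $\mathcal X\subset\mathcal Y$ of flat projective
$O$-schemes whose special fiber $X\subset Y$ has these properties:
\begin{enumerate}
\item $Y$ is a normal variety with finitely many singular points, and $X$
is an ample Cartier divisor contained in its smooth locus;
\item the restriction $\bigoplus_j H^0(Y,\SO_Y(jX))\to R^{(d)}$ is
surjective, but has no section as a homomorphism of graded rings.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal R=\bigoplus_j H^0(\mathcal X,\mathcal L^{jd})$, graded by
$j$. Then $\mathcal R_K=K[x]^{(d)}/(F)$, and
$\mathcal R/t\mathcal R=R^{(d)}$ by \eqref{eq.Kodaira}. Choose a finite
homogeneous presentation $\mathcal R=O[y_i]/(g_\alpha)$ and a graded
$O$-submodule $\mathcal B\subset O[y_i]$ that maps isomorphically onto
$\mathcal R$. For $j\geq1$ the Jacobian matrix of the $g_\alpha$ gives a
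map of finite free $O$-modules
\begin{equation*}
\partial\colon C^0_j=\bigoplus_i\mathcal R_{\deg y_i-j}\longrightarrow
C^1_j=\bigoplus_\alpha\mathcal R_{\deg g_\alpha-j}.
\end{equation*}
The kernel of $\partial$ modulo $t$ consists of the derivations of
$R^{(d)}$ of degree $-j$, and these inject into
$H^0(\mathcal T_X\otimes L^{-jd})$. By Wahl's theorem \cite{Wahl}, in
dimension at least $2$ the tangent bundle contains an ample line bundle
only in the case of $\SO(1)$ on projective space. So this kernel is zero
and $\partial$ is split injective. Fix complements,
$C^1_j=\partial C^0_j\oplus N_j$.

Lift the $y_i$ to homogeneous elements $\tilde y_i\in K[x]^{(d)}$. Every
element of $K[x]^{(d)}$ is uniquely a sum $\sum F^j\beta_j(\tilde y)$
with $\beta_j\in\mathcal B_K$. In particular
\begin{equation*}
g_\alpha(\tilde y)=\sum_{j\geq1}F^j g_{\alpha j}(\tilde y),\qquad
G_j:=(g_{\alpha j})_\alpha\in C^1_j\otimes K ,
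\end{equation*}
and $C^1_j=0$ for large $j$. Replacing $\tilde y_i$ by
$\tilde y_i+F^j\epsilon_i(\tilde y)$ leaves $G_1,\dots,G_{j-1}$ unchanged
and adds $\partial\epsilon$ to $G_j$. So we may assume
$G_j\in N_j\otimes K$ for all $j$.

The $G_j$ are not all zero. Otherwise $K[x]^{(d)}\simeq\mathcal R_K[F]$,
so $\Spec\mathcal R_K$ would be open in $\PP^{n+1}_K$. Then
$\mathcal R_K$ would be a polynomial ring and would have derivations of
negative degree, contradicting the injectivity of $\partial$. Hence,
after a base change, there is an integer $e$ such that all the
$t^{je}G_j$ are integral and their reductions $\overline G_j$ are not all
zero.

Put $w=F/t^e$ and $\mathcal S=O[\tilde y_i,w]$. The relations above have
integral coefficients when written in terms of $w$. By induction on the
degree, $\mathcal S=\bigoplus_j w^j\mathcal B(\tilde y)$. Thus $w$ is not
a zero divisor in $S'=\mathcal S/t\mathcal S$, and $S'/(w)=R^{(d)}$. Since
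$R^{(d)}$ is a normal domain, so is $S'$. Let
$\mathcal Y=\Proj\mathcal S$ and $Y=\Proj S'$. At each point of $X$ there
are nonvanishing elements of $S'$ of two consecutive degrees. So
$X=\{w=0\}$ is an ample Cartier divisor and
$S'=\bigoplus_j H^0(\SO_Y(jX))$. As $X$ is smooth, $Y$ is smooth along
$X$, and therefore its singular locus is finite.

Suppose that $y_i\mapsto\tilde y_i+\sum_{j\geq 1} w^j\epsilon_{ij}(\tilde y)$
defines a section of $S'\to R^{(d)}$. Let $j$ be the least index for
which $\overline G_j$ or $\epsilon_j=(\epsilon_{ij})_i$ is nonzero. The
relations $g_\alpha$, read modulo $w^{j+1}$, give
$\overline G_j+\partial\epsilon_j=0$. Since $\overline G_j\in N_j/tN_j$,
both $\overline G_j$ and $\epsilon_j$ vanish, a contradiction.
\end{proof}

\begin{notation}\label{notation.S}
Let $\mathcal Y^\circ$ be the locus where $\mathcal Y$ is smooth over
$O$, and let $Y^\circ$ be its special fiber. Since $Y^\circ$ is an
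integral principal divisor, a line bundle on $\PP^{n+1}_K$ extends to
$\mathcal Y^\circ$, uniquely up to isomorphism. The extension of $\SO(1)$
restricts to $\mathcal L$ on $\mathcal X$. We denote it by $\mathcal L$
too, and its restriction to $Y^\circ$ by $L$. Then
$L^d=\SO_{Y^\circ}(X)$. Put
\begin{equation*}
S=\bigoplus_m H^0(Y^\circ,L^m),
\end{equation*}
and let $w\in S_d$ be the equation of $X$. The ring $S$ is a finitely
generated normal domain of dimension $n+2$ with $\Proj S=Y$.

Let $\mathcal U$ be the $\mathbf G_m$-bundle of $\mathcal L^{-1}$ over
$\mathcal Y^\circ$. Its generic fiber is $\Aff^{n+2}_K\smallsetminus 0$.
Its special fiber $U$ is a smooth open subset of $\Spec S$ whose
complement has dimension at most $1$. The form
$dx_0\wedge\dots\wedge dx_{n+1}$, multiplied by a suitable power of $t$,
restricts to a nowhere vanishing form $\Omega$ on $U$, homogeneous of
degree $n+2$.
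\end{notation}

\noindent
The next lemma is a standard Lefschetz argument (compare
\cite{Fujita.Lefschetz}).

\begin{lemma}\label{lemma.UFD}
The restriction $S_m\to R_m$ is bijective for $m<d$, and $S$ is a unique
factorization domain.
\end{lemma}

\begin{proof}
Let $M$ be a reflexive sheaf of rank $1$ on $Y$ with $M|_X=L^m$, $m<d$.
By \eqref{eq.Kodaira}, the map $H^1(M(-(j+1)X))\to H^1(M(-jX))$ is
surjective for $j\geq1$. These groups vanish for large $j$, because $M$
has depth at least $2$. So $H^1(M(-X))=0$ and $H^0(M)\to H^0(M|_X)$ is
surjective. This gives the first claim. If $M|_X$ is trivial, it gives a
section of $M$ whose divisor misses the ample divisor $X$, so $M$ is
trivial. Hence the class group of $Y$ is $\ZZ L$, and that of $S$ is zero.
\end{proof}

\noindent
A homogeneous derivation $D\neq0$ of $S$ of negative degree is locally
nilpotent, so $\exp(\zeta D)$ is an action of the additive group on
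$\Spec S$. For $f\neq0$, let $\deg_Df$ be the largest $j$ with
$D^jf\neq0$. It is the degree of $f$ on a general orbit. We use two
standard facts about $A=\ker D$ (see \cite[Chapter 1]{Freudenburg}).
First, a factor of a nonzero element of $A$ lies in $A$. Hence $A$ is
factorial and its primes are prime in $S$. Second, if $Ds=h$ is a nonzero
element of $A$, then $S[1/h]$ is the polynomial ring $A[1/h][s]$.

\begin{theorem}\label{thm.derivation}
Assume that $(X,L)$ is not a hypersurface. Then $S$ has a homogeneous
derivation $D$ of degree $-a<0$ which kills $S_1$ and does not vanish
along any divisor. Let $A=\ker D$ and $k=\deg_Dw$. Then:
\begin{enumerate}
\item no prime element of $A$ divides $Dw$;
\item $k\geq2$;
\item the degree zero part of $\Frac A$ is a subfield of $\CC(X)$ of
index $k$, and for $m<d/k$ it contains all ratios of sections of $L^m$;
\item if $\varphi$ is generically finite, then $k$ divides its degree and
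$a\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The constant vector fields on $\Aff^{n+2}_K$ that are regular on
$\mathcal U$ form a free $O$-module of rank $n+2$. Its reduction modulo
$t$ is an $(n+2)$-dimensional space of derivations of $S$ of degree $-1$.
Suppose two of them are linearly independent on $S_1$. Then their flows
move the vertex of $\Spec S$ in a surface. The singular locus has
dimension at most $1$, so the vertex is a smooth point and $S$ is a
polynomial ring. As $\dim S_1\geq n+2$, we get $Y=\PP^{n+1}$, and $X$ is
a hypersurface, contrary to our assumption. So the derivations of degree
$-1$ that kill $S_1$ form a space of dimension at least $n+1$. We take a
nonzero one and divide it by the greatest common divisor of its values.
This gives $D$.

For a morphism $\gamma\colon\Aff^1\to\Spec S$ whose image meets $U$, let
$\mu(\gamma)$ be the maximum of $(\deg f\circ\gamma)/m$ over all $m>0$
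and $f\in S_m$. Let $\bar\gamma\colon\PP^1\to Y$ be the induced map. If
$\bar\gamma(\infty)\in Y^\circ$ and $\ell$ generates $L$ at this point,
then $\mu(\gamma)$ is the order of the pole of $\ell\circ\gamma$ at
$\infty$, which is an integer. Therefore:
\begin{equation}\label{eq.arcs}
\text{if $\mu(\gamma)<1$ and $\bar\gamma(\infty)\in Y^\circ$, then
$\gamma$ is constant.}
\end{equation}
Since $D$ lowers degrees and kills $S_1$, we have $\deg_Df<m$ for
$f\in S_m$, $m>0$. So $\mu(\gamma)<1$ whenever $\gamma$ is an orbit. If
the orbit meets $U$ and is not a point, \eqref{eq.arcs} gives
$\bar\gamma(\infty)\notin X$. Then all the functions $f^d/w^m$ are
regular at $\bar\gamma(\infty)$, so
\begin{equation}\label{eq.orbit}
\deg w\circ\gamma=d\,\mu(\gamma)>0 .
\end{equation}

If $\xi\in A$ is prime, the general orbit in the divisor $\xi=0$ meets
$U$ and is not a point. By \eqref{eq.orbit}, $w$ is not constant on it.
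This proves (1).

Applied to a general orbit, \eqref{eq.orbit} gives $k\geq1$ and
$\deg_Df\leq km/d$ for $f\in S_m$. If $k=1$, then $Dw\in A$, so $Dw$ is a
nonzero constant by (1). Then $S=A[w]$, which contradicts
Proposition~\ref{prop.ambient} (2). This proves (2).

The prime element $w$ is a polynomial of degree $k$ in
$S\otimes_A\Frac A=(\Frac A)[s]$. Hence $\Frac R=\Frac(S/(w))$ has degree
$k$ over $\Frac A$. Since $A_1\neq0$, the same holds for the degree zero
parts. Moreover $R_m=S_m=A_m$ for $m<d/k$. This proves (3).

Since $R_1=A_1$, the first claim of (4) follows from (3). If $\varphi$ is
generically finite, $\CC[S_1]$ has transcendence degree $n+1$. Then every
derivation of $S$ that kills $S_1$ is of the form $gD$ with $g\in S$. So
$\dim S_{a-1}\geq n+1$, and $a\geq2$.
\end{proof}

\noindent
For $d\geq n+2$ the following consequence is due to Ottem and Schreieder
\cite[\S 2]{OS}, who prove it by adjunction.

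\begin{corollary}\label{cor.birational}
If $\varphi$ is birational onto its image, then $(X,L)$ is a
hypersurface.
\end{corollary}

\section{Deformations of maps of prime degree}\label{section.prime}

\begin{notation}\label{notation.valuations}
In this section $\varphi$ is generically finite of prime degree $q$. Then
$(X,L)$ is not a hypersurface, and we take $D$, $A$ and $a$ as in
Theorem~\ref{thm.derivation}. We have $k=q$ and $a\geq2$.

Let $\xi\in A$ be a homogeneous prime. Extend the $\xi$-adic valuation of
$\Frac A$ to a valuation $v$ of an algebraic closure, with $v(\xi)=1$.
The geometric generic fiber of $\Spec S\to\Spec A$ is a single orbit, on
which $w$ has $q$ distinct zeros $p_0,\dots,p_{q-1}$. The maps
$f\mapsto v(f(p_i))$ give all the extensions of the $\xi$-adic valuation
to $\Frac R$. We call a point $p$ \emph{integral} if $v(f(p))\geq0$ for
all $f\in S$.
\end{notation}

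\noindent
A point $p_i$ that is not integral corresponds to an exceptional divisor
over the base locus of $|L|$. The main step is to exclude such points.

\begin{lemma}\label{lemma.discrepancy}
\begin{enumerate}
\item At least one of the $p_i$, say $p_0$, is integral.
\item Suppose that $p_i$ is not integral. Let $r$ be the ramification
index of its valuation, and put $\nu(f)=r\,v(f(p_i))$. Let $\ell$
generate $L$ at the center of $\nu$ on $X$, and put $\lambda=-\nu(\ell)$.
Then $\lambda$ is a positive integer and
\begin{equation}\label{eq.discrepancy}
q-1\ \geq\ r\ \geq\ \nu(Dw)+\lambda(d-n-2)+2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The derivation $D$ acts on the domain $(S/\xi)\otimes_A\Frac(A/\xi)$ and
kills its units. By Theorem~\ref{thm.derivation} (1), $w$ is not a unit
there. So some prime ideal of $S/(w)$ lies over $\xi A$. A valuation ring
of $\Frac R$ dominating its local ring gives an integral $p_i$. This
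proves (1), and also the bound $r\leq q-1$.

For $f\in R_m$ we have $\nu(f)\geq-m\lambda$, so $\lambda>0$. Since
$\nu\geq0$ on $A$, all sections of $L$ vanish at the center of $\nu$.
Hence this center has codimension at least $2$.

For a divisorial valuation with value group $\ZZ$, call \emph{log order}
of a rational top form its order plus one. In a finite field extension,
the log order is multiplied by the ramification index. Consider the
contraction $\theta=\iota_D\Omega$. As $\Omega$ has no zeros or poles on
the generic orbit, $\theta$ is the pullback of a top form on $\Frac A$.
It is regular and nonzero at the generic point of every divisor of $U$.
The $\xi$-adic valuation of $\Frac A$ is divisorial, being the
restriction of that of $\Frac S$, and $\xi$ is a uniformizer for both. So
$\theta$ has log order $1$ at $\xi$, and therefore log order $r$ at
$\nu$.

On the cone over $X$ we have $\theta=Dw\cdot\omega$, where $\omega$ is
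the residue of $\Omega/w$. The form $\omega$ vanishes nowhere and has
degree $n+2-d$. Choose $x\in S_1$ not divisible by $\xi$, so that
$\nu(x)=0$. Then
\begin{equation*}
\omega=\ell^{\,n+2-d}\,\frac{dx}{x}\wedge\omega_0 ,
\end{equation*}
where $\omega_0$ generates $\omega_X$ at the center of $\nu$. The group
$\CC^*$ permutes the finitely many extensions of the $\xi$-adic
valuation, so it fixes $\nu$. Hence $\nu$ is the Gauss extension to
$\Frac R=\CC(X)(x)$ of a divisorial valuation of $\CC(X)$. The log order
of $(dx/x)\wedge\omega_0$ is the log discrepancy of this valuation. It is
at least $2$, because $X$ is smooth and the center has codimension at
least $2$. This gives \eqref{eq.discrepancy}.
\end{proof}

\begin{proposition}\label{prop.integral}
Assume one of the conditions {\rm (a)}, {\rm (b)}, {\rm (c)} of the
Introduction. Then, for every homogeneous prime $\xi\in A$, all the
points $p_i$ are integral.
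\end{proposition}

\begin{proof}
Suppose that $p_0$ is integral and $p_1$ is not. Put $c_j=D^jw(p_0)/j!$,
so that $v(c_j)\geq0$ and
\begin{equation*}
w(\exp(TD)p_0)=c_1T+\dots+c_qT^q .
\end{equation*}
Then $p_1=\exp(\zeta D)p_0$ for a root $\zeta$ of this polynomial, and
$v(\zeta)<0$. Let $\alpha=v(c_q)$. Since $c_q\zeta$ is integral and
$c_q\in A_{d-qa}$, we have
\begin{equation}\label{eq.alpha}
0<-v(\zeta)\leq\alpha\leq d-qa .
\end{equation}
Let $r$, $\nu$, $\lambda$ be attached to $p_1$ as in
Lemma~\ref{lemma.discrepancy}.

\smallskip\noindent
\emph{Case} (a): $q=2$. Here $r=1$. We join $p_0$ to $p_1$ along their
orbit and rescale by the $\mathbf G_m$-action, putting
\begin{equation*}
\Gamma(\tau)=\rho\cdot\exp(\tau\zeta D)p_0 .
\end{equation*}
We choose $\rho$ of least value such that all the polynomials
$f(\Gamma(\tau))$, $f\in S$, have integral coefficients. This is possible
because $S$ is finitely generated and the value group of $v$ is
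$\mathbf Q$. By minimality, the reduction $\gamma$ of $\Gamma$ is not
the constant map to the vertex. Since $\Gamma(1)=\rho\cdot p_1$ is
integral, $v(\rho)\geq\lambda\geq1$. Since $p_0$ is integral, it follows
that $\gamma(0)$ is the vertex. So $\gamma$ is not constant. On the other
hand
\begin{equation*}
w(\Gamma(\tau))=\rho^dc_1\zeta\,(\tau-\tau^2),\qquad
v(\rho^dc_1\zeta)\geq d-\alpha>0 .
\end{equation*}
Thus $\gamma$ lies in the cone over $X$, and
$\bar\gamma(\infty)\in X\subset Y^\circ$. Also $\mu(\gamma)<1$, because
$\deg f\circ\gamma\leq\deg_Df$. This contradicts \eqref{eq.arcs}, which
holds equally over the residue field of $v$.

\smallskip\noindent
\emph{Case} (b): $q=3$ and $n\leq4$. By \eqref{eq.alpha},
$d>3a\geq 6\geq n+2$. From $c_1+c_2\zeta+c_3\zeta^2=0$ we get
\begin{equation*}
Dw(p_1)=-2c_1-c_2\zeta=c_3\zeta^2-c_1 .
\end{equation*}
If $r=1$, the first expression and \eqref{eq.alpha} give
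$\nu(Dw)\geq 3a-d$. Then \eqref{eq.discrepancy} gives
$1\geq 3a-n\geq2$, which is absurd. If $r=2$, the two roots of
$c_1+c_2T+c_3T^2$ are conjugate over the henselization of $\Frac A$, so
they have the same value. Then $v(c_3\zeta^2)=v(c_1)\geq0$, and the
second expression gives $\nu(Dw)\geq0$. Now \eqref{eq.discrepancy} gives
$2\geq3$, which is again absurd.

\smallskip\noindent
\emph{Case} (c). A nonzero section of $m(K_{\widetilde Z}-(q-2)H)$ is an
$m$-canonical form of degree $-m(q-2)$ on the $\mathbf G_m$-bundle of
$-H$ over $\widetilde Z$. The rational map from $U$ to this bundle is
defined in codimension $1$, because the elements of $S_1$ have no common
factor. So the pullback of the form is $g\,\theta^{\otimes m}$ with
$g\in S$, where $\theta=\iota_D\Omega$ has degree $n+2-a$. From
$\deg g\geq0$ we get $a\geq n+q$. Since $Dw\in S_{d-a}$, we have
$\nu(Dw)\geq-\lambda(d-a)$. Then \eqref{eq.discrepancy} gives
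$q-1\geq\lambda(a-n-2)+2\geq q$, a contradiction.
\end{proof}

\noindent
Integrality forces $S$ to be given over $A$ by one equation, of the kind
that defines Danielewski surfaces.

\begin{proposition}\label{prop.equation}
Assume that all the $p_i$ are integral, for every homogeneous prime
$\xi\in A$. Then there are a homogeneous $s\in S$ with
$h=Ds\in A\smallsetminus0$ and a monic polynomial $P\in A[T]$ of degree
$q$ such that, after rescaling $w$,
\begin{equation*}
S=A[s,w]/(hw-P(s)),\qquad R=A[s]/(P(s)).
\end{equation*}
\end{proposition}

\begin{proof}
Let $s$ be the result of removing from $D^{q-1}w$ all its prime factors
that lie in $A$. Then $h=Ds$ is a nonzero element of $A$, and
$S[1/h]=A[1/h][s]$. Write $uw=P(s)$, with $u\in\Frac A$ and $P$ monic of
degree $q$. The coefficient of $T^{q-1}$ in $P$ is zero, because
$D^{q-1}w\in As$. The coefficients of $P$ are homogeneous and its roots
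are the $s(p_i)$. So the hypothesis gives $P\in A[T]$. As $w$ is a prime
not in $A$, also $u\in A$.

Let $\xi$ be a prime factor of $u$. Then the class of $s$ in $S/\xi$ is
algebraic over $\Frac(A/\xi)$. Let $Q$ be its minimal polynomial. The
reduction of each $p_i$ is a homomorphism defined on $S/\xi$ and
injective on $A/\xi$. So the reduction of $s(p_i)$ is a root of $Q$, and
$P$ modulo $\xi$ is a power of $Q$. If $Q$ were linear, it would be $T$,
since $P$ has no term in $T^{q-1}$. Then $\xi$ would divide $s$, which it
does not. Since $q$ is prime, $P\equiv Q$ modulo $\xi$. In particular
$\xi$ does not divide $P'(s)$. The identity $u\,Dw=hP'(s)$ and
Theorem~\ref{thm.derivation} (1) now show that $u$ is a constant multiple
of $h$.

Let $S_0'=\bigoplus_{j<q}A[w]s^j$ be the subring of $S$ generated by $A$,
$s$ and $w$, and let $\xi$ be a prime factor of $h$. In $S/\xi$ the
elements $1,s,\dots,s^{q-1}$ are independent over $A/\xi$. The element
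$w$ is transcendental over $A/\xi$, because $Dw\not\equiv0$. So
$S_0'/\xi\to S/\xi$ is injective. Since $S_0'[1/h]=S[1/h]$, we get
$S_0'=S$.

Finally, $S/(w)=A[s]/(P)$ is finite and free over $A$. So $A$ is finitely
generated, and $S/(w)$ has depth at least $2$ because $A$ is normal. As
$S/(w)$ agrees with $R$ in large degrees, it equals $R$.
\end{proof}

\begin{proposition}\label{prop.h.constant}
In the situation of Proposition~\ref{prop.equation}, $h$ is constant.
Moreover $\Spec A$ is smooth away from the vertex, and $\mathbf G_m$ acts
freely there.
\end{proposition}

\begin{proof}
Let $\sigma=\deg s$. Then $\deg h=\sigma-a$ and $d=(q-1)\sigma+a$. Let
$W=\Proj A$ and $\chi(m)=\chi(W,\SO_W(m))$. By
Proposition~\ref{prop.equation},
\begin{equation}\label{eq.splitting}
H^i(X,L^m)=\bigoplus_{j=0}^{q-1}H^i(W,\SO_W(m-j\sigma)).
\end{equation}

First we describe the function $\chi$. The group $\mathbf G_m$ acts
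freely on the punctured cone over $X$. So the stabilizer of a point of
$\Spec A$ other than the vertex acts freely on its fiber in $\Spec R$,
which has length $q$. Hence a nontrivial stabilizer has order $q$, and if
one exists, then $q\nmid\sigma$. At such a point the fiber consists of
$q$ distinct points, so the discriminant of $P$ does not vanish. The
discriminant has positive degree, so these points form a finite subset of
$W$.

The order of the pole of the Hilbert series of $A$ at a root of unity is
at most the dimension of its fixed locus in $\Spec A$. (To see this,
filter by graded domains, and divide each one, as long as possible, by a
homogeneous element on which the root of unity acts nontrivially.) Also,
$\chi$ is the Hilbert quasi-polynomial of $A$ (see \cite[\S 4.4]{BH}). So
$\chi$ is the sum of a polynomial of degree $n$ and a function of period
$q$. Let $\Delta g(m)=g(m)-g(m-1)$. It follows that
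\begin{equation*}
\Psi=\Delta^{n+1}\chi
\end{equation*}
has period $q$, that its sum over a period is zero, and that $\Psi=0$ if
$q\mid\sigma$.

Next we compute some values of $\Psi$. By \eqref{eq.Kodaira}, applied to
the first and last summands of \eqref{eq.splitting}, we have
$H^i(W,\SO_W(m))=0$ for $0<i<n$ if $m\leq0$ or $m\geq a-n-2$. The last
summand also gives $H^n(W,\SO_W(m))=0$ for $m\geq a-n-1$. So
$\chi(m)=\dim A_m$ for $m\geq a-n-1$. Let $1\leq j\leq q-1$ and
\begin{equation}\label{eq.range}
(j-1)\sigma+a-n-1\ \leq\ m\ \leq\ j\sigma .
\end{equation}
Each of the numbers $m-l\sigma$ is then either at most $0$ or at least
$a-n-1$. So $H^1(X,L^m)=0$ by \eqref{eq.splitting}. Also $-n-1\leq m<d$.
Thus \eqref{eq.h0} gives
\begin{equation}\label{eq.window}
\sum_{l=0}^{j-1}\chi(m-l\sigma)=\binom{m+n+1}{n+1}-
\begin{cases}1&\text{if } m=j\sigma,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
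The range \eqref{eq.range} contains $n+2+\deg h$ integers. Applying
$\Delta^{n+1}$ to \eqref{eq.window} at $m=j\sigma$ gives
$\Psi(\sigma)+\dots+\Psi(j\sigma)=0$. Hence $\Psi(j\sigma)=0$ for
$j=1,\dots,q-1$. If $q\nmid\sigma$, these $j\sigma$ represent all nonzero
classes modulo $q$, so again $\Psi=0$. Suppose now that $\deg h>0$. Then
we can apply $\Delta^{n+1}$ to \eqref{eq.window} with $j=1$ at
$m=\sigma-1$, and we get $\Psi(\sigma-1)=1$. This contradiction shows
that $h$ is constant.

Thus $S=A[s]$ and $\sigma=a$. Since $R$ is flat over $A$, $\Spec A$ is
smooth away from the vertex. Suppose one of these smooth points has a
nontrivial stabilizer. The point over it with $s=0$ gives an isolated
quotient singularity of $Y$, of dimension $n+1$. By Schlessinger's
theorem \cite{Schlessinger}, isolated quotient singularities of dimension
at least $3$ are rigid. This is impossible, because $\mathcal Y$ is a
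smoothing of $Y$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $(X,L)$ be a smooth limit of hypersurfaces of degree $d$ and
dimension $n\geq3$. Assume that the rational map $\varphi$ is generically
finite of prime degree $q$. Let $\widetilde Z$ be a resolution of its
image and let $H$ be the pullback of a hyperplane. Assume that
\begin{enumerate}
\item[(a)] $q=2$; or
\item[(b)] $q=3$ and $n\leq4$; or
\item[(c)] a positive multiple of $K_{\widetilde Z}-(q-2)H$ is effective.
\end{enumerate}
Then $(X,L)$ is a Mori cover. In particular, $L$ is base-point-free, the
image of $\varphi$ is a smooth hypersurface of degree $d/q\geq2$, and $d$
is not prime.
\end{theorem}

\begin{proof}
We apply Propositions~\ref{prop.integral}, \ref{prop.equation} and
\ref{prop.h.constant}. They give $S=A[s]$ with $\deg s=a\geq2$ and
$d=qa$. They also show that the divisor $s=0$ of $Y$ is contained in
$Y^\circ$ and is isomorphic to the smooth variety $W=\Proj A$.

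By the case $j=1$, $m=a$ of \eqref{eq.range}, we have $H^1(X,L^a)=0$. So
$\dim S_a=\dim R_a=\binom{a+n+1}{n+1}$. This is the rank of
$H^0(\mathcal Y^\circ,\mathcal L^a)$, whose reduction modulo $t$ injects
into $S_a$. Hence $s$ lifts to $\mathcal Y^\circ$. The closure in
$\mathcal Y$ of the divisor of the lift is flat over $O$. Its special
fiber has pure dimension $n$, so it is $W$. Therefore $(W,L|_W)$ is a
smooth limit of hypersurfaces of degree $a$.

We have $H^0(W,L|_W)=A_1=R_1$, and $X\to W$ has degree $q$. So the map
induced by $L|_W$ is birational. By Corollary~\ref{cor.birational}, $W$
is a hypersurface, that is, $A=\CC[x_0,\dots,x_{n+1}]/(f)$ with
$\deg f=a$. Then $R=A[s]/(P)$ is the ring of a Mori cover.
\end{proof}

\begin{remark}
By Horikawa's surfaces, case (a) is false for $n=2$. The hypothesis
$n\geq3$ enters through $\Pic X=\ZZ L$, which makes $S$ factorial.
\end{remark}

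\section{Smooth limits of threefolds}\label{section.threefolds}

\noindent
For quintic threefolds, Ottem and Schreieder \cite{OS} exclude a
two-dimensional image by going through the surfaces of low degree. The
integral cohomology of $X$ gives an argument for all $d$.

\begin{proposition}\label{prop.image}
For any smooth limit of hypersurfaces of dimension $n\geq3$, the image
$Z$ of $\varphi$ has dimension at least $3$.
\end{proposition}

\begin{proof}
The variety $Z$ spans a projective space of dimension at least $4$. It is
not a curve, because the members of $|L|$ are integral. Suppose it is a
surface. Let $\widetilde Z$ be a resolution and $H$ the pullback of a
hyperplane, so that $H^2\geq2$. Let $p\colon\widetilde X\to X$ and
$\psi\colon\widetilde X\to\widetilde Z$ resolve $\varphi$. By Poincar\'e
duality there is a class $c\in H^{2n-2}(X,\ZZ)$ with $L\cdot c=1$. Put
$C=\psi_*p^*c\in H^2(\widetilde Z,\ZZ)$. As $|L|$ has no fixed component,
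$C\cdot H=1$.

A positive multiple of $C$ is the class of the image of a general
complete intersection curve of $X$. These images pass through two general
points of $\widetilde Z$, so $C^2>0$. Since $C$ is integral, $C^2\geq1$.
The Hodge index theorem gives $2\leq C^2H^2\leq(C\cdot H)^2=1$, a
contradiction.
\end{proof}

\noindent
Together with Corollary~\ref{cor.birational} and
Theorem~\ref{thm.main}, this proves the following.

\begin{theorem}\label{thm.threefolds}
Let $(X,L)$ be a smooth limit of threefolds of degree $d\geq2$ in
$\PP^4$. Then $\varphi$ is generically finite. If its degree is at most
$3$, then $(X,L)$ is a hypersurface or a Mori cover. In particular, if
$d$ is prime, either $(X,L)$ is a hypersurface or $\deg\varphi\geq4$.
\end{theorem}

\begin{remark}\label{remark.open}
Theorem~\ref{thm.derivation} holds for every smooth limit that is not a
hypersurface, but the results of Section~\ref{section.prime} do not cover
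them all. We have proved the integrality of the points $p_i$ only under
(a), (b) or (c). The proof of Proposition~\ref{prop.equation} uses that
$q$ is prime. For $n\geq4$ we have not shown that $\varphi$ is
generically finite.
\end{remark}

\noindent
The first of these points leads to the following question.

\begin{question}
In the situation of Theorem~\ref{thm.derivation}, with $\varphi$
generically finite, is $R$ always a finite $A$-module?
\end{question}

\begin{thebibliography}{BGG}

\bibitem[BGG]{BGG} P. Bangere, F. J. Gallego and M. Gonz\'alez,
\emph{Deformations of hyperelliptic and generalized hyperelliptic
polarized varieties}, arXiv preprint, May 2020.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings},
revised edition, Cambridge University Press, 1998.

\bibitem[CL]{CL} F. Catanese and Y. Lee, \emph{Deformation of a
generically finite map to a hypersurface embedding}, arXiv:1708.07745.

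\bibitem[DS]{DS} K. DeVleming and D. Stapleton, \emph{Smooth limits of
plane curves of prime degree and Markov numbers}, J. \'Ec. polytech.
Math. \textbf{11} (2024), 683--731.

\bibitem[Fr]{Freudenburg} G. Freudenburg, \emph{Algebraic theory of
locally nilpotent derivations}, Encyclopaedia Math. Sci. 136, Springer,
2006.

\bibitem[Fu1]{Fujita.Lefschetz} T. Fujita, \emph{On the hyperplane
section principle of Lefschetz}, J. Math. Soc. Japan \textbf{32} (1980),
153--169.

\bibitem[Fu2]{Fujita} T. Fujita, \emph{Classification theories of
polarized varieties}, Cambridge University Press, 1990.

\bibitem[Gr]{Griffin} E. Griffin, \emph{Families of quintic surfaces and
curves}, Compositio Math. \textbf{55} (1985), 33--62.

\bibitem[Ho]{Horikawa} E. Horikawa, \emph{On deformations of quintic
surfaces}, Invent. Math. \textbf{31} (1975), 43--85.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of
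complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ.
\textbf{13} (1973), 31--47.

\bibitem[Mo]{Mori} S. Mori, \emph{On a generalization of complete
intersections}, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

\bibitem[OS]{OS} J. C. Ottem and S. Schreieder, \emph{On deformations of
quintic and septic hypersurfaces}, arXiv:1810.12711.

\bibitem[Pi]{Pinkham} H. Pinkham, \emph{Deformations of algebraic
varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[Sc]{Schlessinger} M. Schlessinger, \emph{Rigidity of quotient
singularities}, Invent. Math. \textbf{14} (1971), 17--26.

\bibitem[Wa]{Wahl} J. Wahl, \emph{A cohomological characterization of
$\PP^n$}, Invent. Math. \textbf{72} (1983), 315--322.

\end{thebibliography}

\end{document}
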